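# An elementary proof of stability up to the final time for backward-parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casagrande, Del Santo and Prizzi proved logarithmic conditional stability up to the final time for backward-parabolic equations whose coefficients are Log-Lipschitz in time and Lipschitz in space. Their proof uses Littlewood–Paley theory, paraproducts and a weighted energy estimate. We give a short proof using only the Cauchy–Schwarz inequality and one-variable calculus. It needs no regularity in the space variable and gives an explicit exponent. The same argument gives conditional stability for every Osgood modulus of continuity in time.

## 1. The theorem

Consider the equation

$$\partial_t u+\operatorname{div}\big(a(t,x)\nabla u\big)=0\qquad\text{on }[0,T]\times\mathbb R^n, \tag{1}$$

with solutions in

$$\mathcal H=C^0([0,T],L^2)\cap C^0([0,T),H^1)\cap C^1([0,T),L^2).$$

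The matrix $a$ is real, symmetric and measurable in $x$. For some $\kappa\in(0,1)$ it satisfies

$$\kappa|\xi|^2\le a(t,x)\xi\cdot\xi\le\kappa^{-1}|\xi|^2. \tag{2}$$

We write $\|\cdot\|$ for the $L^2(\mathbb R^n)$ norm and $|\cdot|$ for the operator norm of a matrix.

**Theorem 1.** *Assume (2), and assume that for some $L>0$*

$$|a(t,x)-a(s,x)|\le L\,|t-s|\,\big(1+\big|\log|t-s|\big|\big)\qquad(0<|t-s|\le1). \tag{3}$$

*Put $\delta=\frac12e^{-8LT/\kappa}$. There is $\rho=\rho(\kappa,L,T)\in(0,1)$, and for every $D>0$ there is $K=K(\kappa,L,T,D)$, such that the following holds for every solution $u\in\mathcal H$ of (1) with $\|u(0)\|\le\rho$.*

*(a) If $\|u(t)\|\le D$ on $[0,T]$, then*

$$\int_0^T\|u(t)\|^2\,dt\le \frac{K}{\big|\log\|u(0)\|\big|^{2\delta}}.$$

*(b) If $\|u(t)\|_{H^1}\le D$ on $[0,T]$, then*

$$\sup_{t\in[0,T]}\|u(t)\|\le \frac{K}{\big|\log\|u(0)\|\big|^{\delta}}.$$

*The right-hand sides are read as $0$ when $u(0)=0$.*

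This contains the main theorem of Casagrande, Del Santo and Prizzi [3] (Theorem D there, stated in detail as Theorems 5.1 and 5.3). They assume in addition that $a$ is Lipschitz in $x$. Their entrywise Log-Lipschitz bound $A_{LL}$ gives (3) for any positive $L\ge nA_{LL}$.

### Previous results

For coefficients that are Lipschitz in time, backward uniqueness is due to Lions and Malgrange [11]. Hölder stability on $[0,T']$ with $T'<T$ goes back to the logarithmic convexity method of Agmon and Nirenberg [1]. For logarithmic stability up to $T$, see [10, 15].

For coefficients that are Log-Lipschitz in time, Del Santo and Prizzi [8] proved stability on $[0,T']$ assuming $C^2$ regularity in $x$. Del Santo, Jäh and Prizzi [6] lowered this to Lipschitz regularity. The final time was reached in [3].

The proof in [3] is the only earlier proof of that theorem known to me. It has three stages:

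1. It sets up a Littlewood–Paley decomposition and a modified Bony paraproduct, quoting positivity, adjoint, remainder and commutator estimates.
2. It proves a weighted energy estimate in the spaces $H^{1-\alpha t}$. This uses a frequency-dependent mollification of $a$ and a weight that solves a nonlinear differential equation.
3. It combines this estimate with the stability theorem on $[0,T']$, optimizes the parameters, and interpolates.

For a modulus of continuity $\omega$ in time satisfying Osgood's condition $\int_0^1dr/\omega(r)=\infty$, uniqueness was proved in [7, 9, 5] under successively weaker continuity assumptions in $x$. Mandache [12] showed that Osgood's condition is sharp. Stability on $[0,T']$ under this condition was proved in [4] for coefficients independent of $x$.

### What is new

We replace all three stages by two elementary lemmas about the scalar function $E(t)=\|u(t)\|^2$. The first is a finite-difference substitute for logarithmic convexity:

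$$\frac{E(t)}{E(t+r)}\le\frac{E(t-r)}{E(t)}+\omega(r),$$

where $\kappa\omega$ is the modulus of continuity of $a$ in time. The second iterates this inequality while repeatedly doubling the step $r$.

The complete proof is Section 2, and it quotes no result from the literature. It never differentiates $a$, which is why the hypothesis in $x$ disappears. Section 3 records some by-products.

The first lemma uses the pairing $\langle u(t+s),u(t-s)\rangle$. For time-independent coefficients this pairing is constant in $s$. That observation is the classical Lagrange identity method associated with Brun [2]; see also Payne [13]. To my knowledge, its approximate form for non-Lipschitz coefficients and the iteration in Lemma 2 are new.

## 2. The proof

Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(0+)=0$ and

$$|a(t,x)-a(s,x)|\le\kappa\,\omega(|t-s|)\qquad(0<|t-s|\le1). \tag{4}$$

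The Log-Lipschitz form of $\omega$ will be used only in the last step.

Let $u\in\mathcal H$ solve (1), and let $\langle\cdot,\cdot\rangle$ be the $L^2$ inner product (its real part, if $u$ is complex-valued). Equation (1) says that

$$\langle u'(t),v\rangle=\langle a(t)\nabla u(t),\nabla v\rangle\qquad(v\in H^1,\ 0\le t<T). \tag{5}$$

Put $E(t)=\|u(t)\|^2$. Taking $v=u(t)$ gives

$$2\kappa\|\nabla u(t)\|^2\le E'(t)\le2\kappa^{-1}\|\nabla u(t)\|^2\qquad(0\le t<T). \tag{6}$$

So the continuous function $E$ is nondecreasing on $[0,T]$. For an interval $I=[s,s']\subset[0,T]$ with $E(s')>0$, define

$$q(I)=\frac{E(s)}{E(s')}.$$

A small value of $q(I)$ means that $E$ grows by a large factor across $I$. For adjacent intervals, $q(I\cup J)=q(I)\,q(J)$.

### Step 1. Comparing adjacent intervals

**Lemma 1.** *Let $I=[t-r,t]$ and $J=[t,t+r]$ lie in $[0,T]$, with $0<r\le1$ and $E(t)>0$. Then*

$$q(J)\le q(I)+\omega(r).$$

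*Proof.* Let $P(s)=\langle u(t+s),u(t-s)\rangle$. This function is continuous on $[0,r]$ and $C^1$ on $(0,r)$. By (5) and the symmetry of $a$,

$$P'(s)=\big\langle\big(a(t+s)-a(t-s)\big)\nabla u(t+s),\,\nabla u(t-s)\big\rangle.$$

By (4) and the triangle inequality, $|a(t+s)-a(t-s)|\le2\kappa\omega(r)$. Hence, by (6),

$$|P'(s)|\le\kappa\omega(r)\big(\|\nabla u(t+s)\|^2+\|\nabla u(t-s)\|^2\big)\le\tfrac12\omega(r)\big(E'(t+s)+E'(t-s)\big).$$

The integral of the right-hand side over $(0,r)$ is $\frac12\omega(r)\big(E(t+r)-E(t-r)\big)$. Also $P(0)=E(t)$, and $P(r)\le\sqrt{E(t-r)E(t+r)}$ by Cauchy–Schwarz. Therefore

$$E(t)\le\sqrt{E(t-r)E(t+r)}+\tfrac12\omega(r)E(t+r).$$

Dividing by $E(t+r)$ gives

$$q(J)\le\sqrt{q(I)q(J)}+\tfrac12\omega(r)\le\tfrac12\big(q(I)+q(J)+\omega(r)\big).\qquad\blacksquare$$

### Step 2. Fast growth persists

Suppose that $q<\frac14$ on some interval of length $r$. By Lemma 1, $q$ stays below $\frac12$ for about $1/(4\omega(r))$ further steps of length $r$. Merging the last two steps restores $q<\frac14$, now on an interval of length $2r$, and we can repeat.

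To make this precise, call a pair $(h,H)$ *admissible* if

$$0<h<H\le\min\{1,T/2\},\qquad\omega(H)\le\tfrac14,\qquad\int_h^H\frac{dr}{\omega(r)}\ge8T.$$

**Lemma 2.** *Let $(h,H)$ be admissible and put $B=4^{T/h}E(0)$. If $0\le t\le T-2H$ and $E(t)>B$, then $E(t+2H)\ge2E(t)$.*

*Proof.* Let $k=\lceil t/h\rceil$. Then $t\le kh\le T$, so $E(kh)\ge E(t)>4^kE(0)$. Hence $E(jh)>4E((j-1)h)$ for some $1\le j\le k$. The interval $I_0=[(j-1)h,jh]$ begins before $t$ and has $q(I_0)<\frac14$. Moreover $E>0$ on $[jh,T]$.

Let $r$ run through those of the numbers $h,2h,4h,\dots$ that are at most $H$, and put $m(r)=\lfloor1/(4\omega(r))\rfloor$. Since $\omega(r)\le\frac14$, we have $m(r)\ge1$ and $m(r)\ge1/(8\omega(r))$.

Starting at the right endpoint of $I_0$, lay end to end $m(h)$ intervals of length $h$, then $m(2h)$ intervals of length $2h$, and so on. Call the $m(r)$ intervals of length $r$ the *$r$-block*. Since $\omega$ is nondecreasing, the total length of the blocks is

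$$\sum_r r\,m(r)\ \ge\ \frac18\sum_r\frac r{\omega(r)}\ \ge\ \frac18\int_h^H\frac{ds}{\omega(s)}\ \ge\ T.$$

So $I_0$ and the blocks form a chain that begins before $t$ and ends after $T$. All its intervals have length at most $H$. The first of them that begins at or after $t$ is therefore contained in $[t,t+2H]$. As $E$ is nondecreasing, it suffices to show that every interval of the chain contained in $[0,T]$ has $q<\frac12$.

We use induction on the blocks. Suppose that the interval of length $r$ immediately to the left of the $r$-block has $q<\frac14$. For $r=h$ this interval is $I_0$. By Lemma 1, the $i$-th interval of the block, if it lies in $[0,T]$, has

$$q<\tfrac14+i\,\omega(r)\le\tfrac14+m(r)\,\omega(r)\le\tfrac12.$$

If the block reaches $T$, we are done. Otherwise, its last interval and the interval of length $r$ just before that one both have $q<\frac12$, so their union has $q<\frac14$. This union is the interval of length $2r$ immediately to the left of the $2r$-block, which completes the induction. $\blacksquare$

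### Step 3. Two estimates up to the final time

Let $(h,H)$ be admissible. By Lemma 2 and the monotonicity of $E$,

$$E(t)\le B+\big(E(t+2H)-E(t)\big)\qquad(0\le t\le T-2H). \tag{7}$$

Integrate (7) over $[0,T-2H]$. The difference telescopes to $\int_{T-2H}^TE-\int_0^{2H}E$, which is at most $2HE(T)$. Adding $\int_{T-2H}^TE\le2HE(T)$, we obtain

$$\int_0^TE(t)\,dt\le TB+4H\,E(T). \tag{8}$$

Next take $t=T-2H$ in (7). This gives $E(T)\le B+2\big(E(T)-E(T-2H)\big)$. By the upper bound in (6),

$$\sup_{[0,T]}E=E(T)\le B+8\kappa^{-1}H\sup_{0\le t<T}\|\nabla u(t)\|^2. \tag{9}$$

### Step 4. Proof of Theorem 1

Put $M=L/\kappa$ and $\theta=2\delta=e^{-8MT}$. By (3), condition (4) holds with $\omega(r)=Mr\log(e/r)$, which is nondecreasing on $(0,1]$. For $0<\varepsilon\le1/e$ set

$$\ell=|\log\varepsilon|,\qquad h=\frac{2T}{\ell},\qquad H=e\Big(\frac he\Big)^{\theta}=c\,\ell^{-\theta},\qquad\text{where }c=e\Big(\frac{2T}e\Big)^\theta.$$

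Both $h$ and $H$ tend to $0$ with $\varepsilon$, and $\theta<1$. So there is $\rho\in(0,1/e]$, depending only on $M$ and $T$, such that the first two conditions for admissibility hold whenever $\varepsilon\le\rho$. The third then holds too, because

$$\int_h^H\frac{dr}{Mr\log(e/r)}=\frac1M\log\frac{\log(e/h)}{\log(e/H)}=\frac1M\log\frac1\theta=8T.$$

Suppose that $\|u(0)\|\le\varepsilon\le\rho$. Since $\ell\ge1$,

$$B\le2^\ell e^{-2\ell}\le e^{-\ell}\le\ell^{-\theta}.$$

Under the hypotheses of (a) and (b) respectively, (8) and (9) now give

$$\int_0^T\|u(t)\|^2dt\le\frac{T+4cD^2}{|\log\varepsilon|^{2\delta}},\qquad\qquad\sup_{[0,T]}\|u(t)\|^2\le\frac{1+8c\kappa^{-1}D^2}{|\log\varepsilon|^{2\delta}}.$$

Take $\varepsilon=\|u(0)\|$, or let $\varepsilon\to0$ if $u(0)=0$. This proves Theorem 1. $\blacksquare$

## 3. By-products

Nothing in this section is needed for Theorem 1.

### Osgood coefficients with no regularity in space

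**Theorem 2.** *Assume (2) and (4), with $\int_0^1dr/\omega(r)=\infty$. There is a function $G:[0,\infty)\to[0,\infty)$, depending only on $\omega$ and $T$, with $\lim_{\varepsilon\to0}G(\varepsilon)=G(0)=0$, such that every solution $u\in\mathcal H$ of (1) satisfies*

$$\int_0^T\|u(t)\|^2dt\le\big(T+4\|u(T)\|^2\big)\,G(\|u(0)\|).$$

*If $\|\nabla u(t)\|\le D$ on $[0,T)$, then also*

$$\sup_{[0,T]}\|u(t)\|^2\le\big(1+8\kappa^{-1}D^2\big)\,G(\|u(0)\|).$$

*In particular, $u(0)=0$ implies $u\equiv0$.*

*Proof.* By Osgood's condition, every sufficiently small $H$ belongs to an admissible pair $(h,H)$. Let $G(\varepsilon)$ be the infimum of $4^{T/h}\varepsilon^2+H$ over all admissible pairs. Then $G(0)$ and $\limsup_{\varepsilon\to0}G(\varepsilon)$ are at most $H$ for every small $H$, so both vanish. The two estimates follow from (8) and (9). $\blacksquare$

For equation (1), this removes the continuity in $x$ required by the uniqueness theorems of [5, 7, 9]. Since $(T-T')E(T')\le\int_0^TE$, it also extends the stability theorem of [4], for this equation, to coefficients that depend on $x$.

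### Stability before the final time

If $E(t)>B$, we can apply Lemma 2 successively $\lfloor(T-t)/(2H)\rfloor$ times. Hence, for all $t\in[0,T]$,

$$E(t)\le B+2^{\,1-(T-t)/(2H)}E(T).$$

Assume (3), with $\|u(0)\|\le\rho$ and $\|u(T)\|\le D$. The parameters of Step 4 then give, for every $T'<T$,

$$\sup_{[0,T']}\|u(t)\|\le K'\exp\Big(-N\big|\log\|u(0)\|\big|^{\theta}\Big),$$

where $K',N>0$ depend only on $\kappa,L,T,T',D$. This is the estimate of [6, 8] for equation (1), which the proof in [3] uses as an input.

### Scope of the argument

The equation entered only through (5). The proof therefore applies unchanged on any open set with homogeneous Dirichlet or conormal Neumann conditions.

It also applies to weak solutions $u\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. For such functions, $\|u\|^2$ is absolutely continuous with derivative $2\langle u',u\rangle$ almost everywhere [14, Ch. III, Lemma 1.2]. Polarization then gives the formula for $P'$ in Lemma 1.

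Like the main theorem of [3], our results concern equation (1), which has no lower-order terms. We make no claim about such terms, which several of the cited papers allow. The weighted energy estimate of [3] is bypassed here, not reproved.
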